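# The exact number of numéraires needed to represent a coherent risk measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Berkaoui proved that a given finite portfolio of numéraires represents a coherent risk measure if and only if the test measures are stable under a pasting operation. They also showed that countably many numéraires suffice on a separable space. We determine, for every coherent risk measure in their setting and every finite portfolio, the exact number of numéraires that must be added to obtain a representation. The result covers weak and strong representation on an arbitrary filtered probability space with finitely many dates. The main step shows that representation is equivalent to a linear spanning condition. We evaluate the formula for interval uncertainty and for Expected Shortfall. We also show that the equivalence with pasting stability fails for countable portfolios.

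## 1. Introduction

### 1.1 Setting

Fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ with $T\ge1$ and $\mathcal F=\mathcal F_T$. Fix a set $\mathcal Q$ of probability densities, at least one of which is strictly positive. Claims are liabilities, and the risk measure is $\rho(X)=\sup_{Z\in\mathcal Q}E[ZX]$. The acceptable claims and the null claims at time $t$ are
$$\mathcal A_t=\{X\in L^\infty:E[ZX|\mathcal F_t]\le0\ \text{ for all }Z\in\mathcal Q\},\qquad \mathcal N_t=\mathcal A_t\cap(-\mathcal A_t).$$
Both families decrease in $t$, and $\mathcal A_T=-L^\infty_+$. A bar denotes weak\* closure in $L^\infty$ and norm closure in $L^1$.

A *portfolio* is a finite vector $V=(v^1,\dots,v^d)$ of bounded claims with $v^1=1$. Adding constants to $v^2,\dots,v^d$ changes nothing below, so they may be taken positive and bounded away from zero, that is, numéraires.

Fix $\eta\in\{0,1\}$. For $0\le t<T$ put
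$$\mathcal G_t=\mathcal F_{t+\eta},\qquad K_t=\mathcal A_t\cap\{\theta\cdot V:\theta\in L^\infty(\mathcal G_t)^d\}.$$
We say that $V$ *represents* $\mathcal Q$ if
$$\mathcal A_0=\overline{K_0+\dots+K_{T-1}-L^\infty_+}.\tag{1}$$
The case $\eta=0$ is *strong* (or optional) representation, by trading the $d$ assets under proportional transaction costs. The case $\eta=1$ is *weak* (or predictable) representation, by one-period bets paid in the $d$ assets.

This is Definition 7.3 of [JB], with $\mathcal A_0$ as the acceptance set. That definition is written for cones of holdings $Y\in(L^\infty)^d$, and its last summand contains every $Y$ with $Y\cdot V\le0$. The weak\* homeomorphism $Y\mapsto(Y\cdot V,Y^2,\dots,Y^d)$ therefore turns it into (1).

The *defect* $\Delta^\eta(U)$ of a portfolio $U$ is the least number of assets that must be added to $U$ to obtain a representing portfolio. It is $\infty$ if no finite number suffices. Thus $N^\eta=1+\Delta^\eta((1))$ is the least size of a representing portfolio.

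### 1.2 Previous results

- Delbaen [D] proved that time consistency in cash is equivalent to stability under pasting (m-stability).
- Jacka and Berkaoui [JB, Theorems 7.6 and 7.8] proved that, for a given portfolio $V$, representation, $V$-time-consistency and $V$-m-stability are equivalent. Jacka, Armstrong and Berkaoui developed the weak case in [JAB1], and the strong case, with an $L^0$-closure theorem, in [JAB2]. These results characterise when $\Delta^\eta(V)=0$.
- On the size of $V$, [JB, 7.27, 7.28 and 7.30] show that countably many assets suffice if $L^1$ is separable, that this can fail otherwise, and that $|\Omega|+1$ assets suffice if $\Omega$ is finite.
- Exact counts are known in frictionless models. For complete markets they are due to Kreps [K] and Duffie and Huang [DH]. Berkaoui [B] treats sets of martingale measures in continuous time.

The introduction of [JAB1] singles out the problem of "choosing a parsimonious collection of representing numéraires". To my knowledge, neither the minimal size nor an intrinsic criterion for its finiteness was known for general $\mathcal Q$. We give both.

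## 2. Main results

Let $D_t$ be the set of finite sums $\sum_i\alpha_iZ_i$ with $\alpha_i\in L^\infty_+(\mathcal F_t)$ and $Z_i\in\mathcal Q$. Put
$$C_t=\overline{D_t},\qquad \Lambda_t=D_t-D_t.$$
Write $^\circ$ for polar cones. Then $D_t^\circ=\mathcal A_t$, so $C_t=\mathcal A_t^\circ$. Also $\Lambda_t^\perp=\mathcal N_t$ and $C_0\subset\dots\subset C_T=L^1_+$.

**Essential claims.** Call $h\in\Lambda_{t+1}$ *free at step $t$* if
$$Z\in C_t,\quad \alpha\in L^\infty(\mathcal G_t),\quad Z+\alpha h\in C_{t+1}\quad\Longrightarrow\quad Z+\alpha h\in C_t.$$
Let $\mathcal H_t$ be the set of free directions. The *essential claims* at step $t$ are
$$\mathcal E_t=\{X\in L^\infty:E[hX]=0\text{ for all }h\in\mathcal H_t\}.$$
Call $\mathcal Q$ *regular* if each $\mathcal H_t$ is relatively closed in $\Lambda_{t+1}$ for the $L^1$ norm.

These notions depend on $\eta$, but not on any portfolio. On a finite space regularity is automatic, and $\mathcal E_t$ is generated by the acceptable claims no part of which can be postponed to time $t+1$ (Proposition 8).

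**Spanning.** We say that $\theta\in L^0(\mathcal G_t)^d$ *replicates $X$ at step $t$* if
$$E[ZX|\mathcal F_{t+1}]=\theta\cdot E[ZV|\mathcal F_{t+1}]\quad\text{for all }Z\in\mathcal Q.$$
The claim $(X-\theta\cdot V)/(1+|\theta|)$ is bounded, so replication is equivalent to
$$X=\theta\cdot V+(1+|\theta|)\ell\quad\text{for some }\ell\in\mathcal N_{t+1}.\tag{2}$$
Since $\mathcal N_{t+1}=\Lambda_{t+1}^\perp$, it is also equivalent to
$$E[hX|\mathcal G_t]=\theta\cdot E[hV|\mathcal G_t]\quad\text{for all }h\in\Lambda_{t+1}.\tag{3}$$
We say that $V$ *spans* a set $S\subset L^\infty$ at step $t$ if every member of $S$ can be replicated at step $t$.

**Theorem 1 (linear criterion).** *For a portfolio $V$ the following are equivalent.*

(a) *$V$ represents $\mathcal Q$.*

(b) *$\mathcal A_t=\overline{K_t+\mathcal A_{t+1}}$ for every $t<T$.*

(c) *For every $t<T$, each $h\in\Lambda_{t+1}$ with $E[hV|\mathcal G_t]=0$ is free at step $t$.*

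(d) *$\mathcal Q$ is regular, and $V$ spans $\mathcal E_t$ at step $t$ for every $t<T$.*

The equivalence of (a) and (b) is essentially in [JB], and we reprove it for completeness. Conditions (c) and (d) are new.

**Conditional rank.** For $S\subset L^\infty$ define
$$r_t(S)=\operatorname*{ess\,sup}\ \operatorname{rank}\big(E[h_iX_j|\mathcal G_t]\big)_{i,j},$$
where the supremum runs over finite families $h_i\in\Lambda_{t+1}$ and $X_j\in S$. On an atom $A$ of $\mathcal G_t$, this is the dimension of the span of $1_AS$ modulo $\mathcal N_{t+1}$. We identify a portfolio with the set of its entries when convenient.

Given a portfolio $U$, put $S_{-1}=U$ and
$$S_t=U\cup\mathcal E_0\cup\dots\cup\mathcal E_t,\qquad a_t=r_t(S_t)-r_t(U),\qquad b_t=r_t(S_{t-1})-r_t(U).$$
Then $0\le b_t\le a_t$ and $b_0=0$.

**Theorem 2 (exact defect).** *The defect $\Delta^\eta(U)$ is finite if and only if $\mathcal Q$ is regular and every $a_t$ is essentially bounded. In that case*
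$$\boxed{\ \Delta^\eta(U)=\Big\|\max_{0\le s<T}\Big(a_s+\sum_{s<t<T}(a_t-b_t)\Big)\Big\|_\infty.\ }\tag{4}$$

No separability or compactness is assumed, and the proof constructs an optimal portfolio. The sum in (4) vanishes for complete markets, but in general it can dominate the answer (Example 10).

Sections 3–5 prove the two theorems. Section 6 evaluates (4). Section 7 shows that regularity cannot be dropped, gives a counterexample to the countable version of the equivalence in [JB], and proves a dichotomy for law-invariant risk measures.

## 3. Five lemmas

We often use the following observation. If $h=\sum_i\alpha_iZ_i\in\Lambda_s$ and $R=\sum_i\|\alpha_i\|_\infty Z_i\in D_0$, then
$$R+\beta h\in D_s\quad\text{for every }\mathcal F_s\text{-measurable }\beta\text{ with }|\beta|\le1.$$
We then say that $R$ *dominates* $h$.

**Lemma 3.** *The set $\mathcal H_t$ is an $L^\infty(\mathcal G_t)$-module, and $\mathcal N_t\subset\mathcal E_t$. If $h\in\Lambda_{t+1}$ and $1_{B_n}h\in\mathcal H_t$ for events $B_n\in\mathcal G_t$ with $P(B_n)\to1$, then $h\in\mathcal H_t$.*

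*Proof.* Stability under multiplication is built into the definition. For additivity it therefore suffices to take $h,k\in\mathcal H_t$ and $Z\in C_t$ with $Z+h+k\in C_{t+1}$, and to prove $Z+h+k\in C_t$.

Let $R$ dominate $h$ and fix $n$. By convexity, $Z_j=Z+\frac jn(h+k)$ lies in $C_{t+1}$ for $0\le j\le n$. We show by induction that $Z_j+R/n\in C_t$. This is clear for $j=0$. Suppose it holds for some $j<n$. The point $Z_j+(R+h)/n$ lies in $C_{t+1}$, hence in $C_t$ because $h$ is free. Adding $k/n$ gives $Z_{j+1}+R/n\in C_{t+1}$, which lies in $C_t$ because $k$ is free. Thus $Z+h+k+R/n\in C_t$. Let $n\to\infty$.

If $h$ is free and $R$ dominates it, then $R$ and $R+h$ both lie in $C_t$. Both annihilate $\mathcal N_t$, so $h$ does too. Hence $\mathcal N_t\subset\mathcal E_t$.

For the last assertion, let $Z\in C_t$ and $Z+\alpha h\in C_{t+1}$. Then
$$Z+\alpha1_{B_n}h=1_{B_n}(Z+\alpha h)+1_{B_n^c}Z$$
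lies in $C_{t+1}$, hence in $C_t$. Pass to the limit. ∎

The next lemma is standard measurable linear algebra.

**Lemma 4.** *Let $\mathcal G$ be a sub-$\sigma$-field and let $\Theta\subset L^0(\mathcal G)^n$ be nonempty. There is a sequence $(y_j)$ in $\Theta$ such that each member of $\Theta$ lies a.s. in the random subspace $\operatorname{sp}\Theta:=\operatorname{span}\{y_j:j\ge1\}$.*

*For every $\varepsilon>0$ there are $B\in\mathcal G$ with $P(B^c)\le\varepsilon$, an integer $m$ and a constant $c>0$ with the following property. Every $y\in L^0(\mathcal G)^n$ lying a.s. in $\operatorname{sp}\Theta$ satisfies*
$$1_By=\sum_{j\le m}\gamma_jy_j,\qquad \gamma_j\in L^0(\mathcal G),\quad|\gamma_j|\le c1_B|y|.$$

*Proof.* Choose the sequence to maximise the expected dimension of its span. The maximum is attained, because countably many sequences can be merged. Maximality gives the first assertion.

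The events $\{\operatorname{span}(y_1,\dots,y_m)=\operatorname{sp}\Theta\}$ increase to $\Omega$. On such an event, obtain the coefficients by applying the Moore–Penrose inverse of the matrix $(y_1,\dots,y_m)$ to $y$. This inverse is measurable. Restrict further to the event on which its norm is at most $c$, and take $m$ and then $c$ large. ∎

**Lemma 5.** *For $X\in L^\infty$ the following are equivalent.*

(i) *$V$ spans $\{X\}$ at step $t$.*

(ii) *$E[hX|\mathcal G_t]=0$ whenever $h\in\Lambda_{t+1}$ and $E[hV|\mathcal G_t]=0$.*

(iii) *$r_t(V\cup\{X\})=r_t(V)$.*

*Proof.* By (3), (i) implies (ii) and (iii). For the converses let
$$\Gamma=\operatorname{sp}\{E[h(V,X)|\mathcal G_t]:h\in\Lambda_{t+1}\}\subset\mathbb R^{d+1},\qquad e=(0,\dots,0,1).$$
The space $\Gamma$ has dimension $r_t(V\cup\{X\})$, and its projection on the first $d$ coordinates has dimension $r_t(V)$. So (iii) implies $e\notin\Gamma$ a.s.

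Condition (ii) implies the same. Indeed, if $A=\{e\in\Gamma\}$ had positive probability, Lemma 4 applied to $1_Ae$ would give $h\in\Lambda_{t+1}$ with $E[h(V,X)|\mathcal G_t]=1_{A\cap B}e$ and $P(A\cap B)>0$.

Suppose then that $e\notin\Gamma$ a.s. Let $(u,u_0)$ be the orthogonal projection of $e$ on $\Gamma^\perp$. It is $\mathcal G_t$-measurable, and $u_0=|(u,u_0)|^2>0$. Hence $\theta=-u/u_0$ satisfies (3). ∎

The next lemma turns approximate agreement of conditional prices into exact agreement.

**Lemma 6.** *Let $\mathcal G\subset\mathcal F_s$, write $\pi h=E[hV|\mathcal G]$, and let $\varepsilon>0$. There are $\delta\in(0,\varepsilon]$ and $R\in D_0$ with $\|R\|_1\le\varepsilon$ such that the following holds. For each $y\in\overline{\pi\Lambda_s}$ with $\|y\|_1\le\delta$, there are $B\in\mathcal G$ and $g\in\Lambda_s$ with*
$$P(B^c)\le\varepsilon,\qquad \pi g=1_By,\qquad R\pm g\in D_s.$$
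*In particular $|g|\le R$.*

*Proof.* Apply Lemma 4 to $\pi\Lambda_s$ with $\varepsilon/2$. This gives an event $B_0$, a constant $c$ and generators $\pi h_1,\dots,\pi h_m$. Let $R_j$ dominate $h_j$, and choose $\tau>0$ so that $R=\tau\sum_jR_j$ has norm at most $\varepsilon$.

Any $y\in\overline{\pi\Lambda_s}$ lies a.s. in $\operatorname{sp}\pi\Lambda_s$, since it is an a.s. limit of members of $\pi\Lambda_s$. Let $\gamma_j$ be its coefficients from Lemma 4, and put
$$B=B_0\cap\{c|y|\le\tau\},\qquad g=1_B\sum_j\gamma_jh_j.$$
Then $\pi g=1_By$ and $R\pm g\in D_s$. By Markov's inequality, $\delta=\min\{\varepsilon,\tau\varepsilon/(2c)\}$ ensures $P(B^c)\le\varepsilon$. ∎

**Working with ranks.** An essential supremum is attained along a countable family. So, given finitely many sets of claims, we can choose a countable subset of each and one sequence $(h_i)$ in $\Lambda_{t+1}$ that realise the ranks of these sets and of their unions. Put
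$$\widehat X=(E[h_iX|\mathcal G_t])_{i\ge1}.$$
Each of these ranks is then, a.s., the dimension of the span of the corresponding vectors $\widehat X(\omega)\in\mathbb R^{\mathbb N}$. Thus $r_t$ obeys the rules of ordinary linear algebra pointwise.

Two further properties follow from the definition. Finite families that agree on an event of $\mathcal G_t$ have the same rank on that event. Also, $r_t(S)$ is unchanged when $S$ is replaced by the norm-closed $L^\infty(\mathcal G_t)$-module it generates, because minors are multilinear and continuous.

The last lemma is a general-position argument, in the spirit of generic completeness in [K].

**Lemma 7.** *Let $F\subset L^\infty$ be finite, let $x\in L^\infty$, and let $M$ be a norm-closed linear subspace of $L^\infty$. There is $y\in M$ such that*
$$r_t(F\cup\{x+y\})=r_t(F)+1\quad\text{a.s. on }\{r_t(F\cup M)>r_t(F)\}.$$

*Proof.* Choose $(y_n)$ in the unit ball of $M$, and $(h_i)$, realising $r_t(F)$ and $r_t(F\cup M)$. For $0<\lambda<1$ put $y(\lambda)=\sum_{n\ge1}\lambda^ny_n\in M$.

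At almost every $\omega$ in the stated event, some $\widehat y_n(\omega)$ lies outside the span of $\widehat F(\omega)$. Hence there is a linear functional $\varphi$, depending on finitely many coordinates, that vanishes on $\widehat F(\omega)$ but not on this $\widehat y_n(\omega)$. The power series
$$\varphi(\widehat x(\omega))+\sum_{n\ge1}\lambda^n\varphi(\widehat y_n(\omega))$$
is nonzero. Its coefficients are bounded, since $|E[h_iy_n|\mathcal G_t]|\le E[|h_i|\,|\,\mathcal G_t]$. So it has at most countably many zeros in $(0,1)$.

For all other $\lambda$, the vector $\widehat x(\omega)+\sum_n\lambda^n\widehat y_n(\omega)$ lies outside the span of $\widehat F(\omega)$. This condition is jointly measurable in $(\omega,\lambda)$, being expressed by countably many minors. By Fubini's theorem, a single $\lambda$ works for almost every $\omega$ in the event. ∎

## 4. Proof of Theorem 1

Write $\pi_tZ=E[ZV|\mathcal G_t]$. We begin by computing polar cones, as in [JB]. For $\theta\in L^\infty(\mathcal G_t)^d$, we have $\theta\cdot V\in\mathcal A_t$ if and only if $\theta\in(\pi_tD_t)^\circ$. The bipolar theorem gives
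$$K_t^\circ=\{Z\in L^1:\pi_tZ\in\overline{\pi_tD_t}\}.\tag{5}$$
Put
$$\widetilde C_t=L^1_+\cap\bigcap_{t\le s<T}K_s^\circ.$$
This convex cone contains $C_t$ and is stable under multiplication by $L^\infty_+(\mathcal F_t)$. Taking polars, (a) says that $\widetilde C_0=C_0$, and (b) says that
$$C_t=K_t^\circ\cap C_{t+1}\quad\text{for all }t<T.\tag{6}$$
By backward induction, (6) is equivalent to $\widetilde C_t=C_t$ for all $t$. In particular **(b) implies (a)**.

**(a) implies (b).** Fix $0<t<T$ and write $\pi Z=E[ZV|\mathcal F_t]$. We first show that
$$Z\in\widetilde C_t,\quad W\in D_t,\quad \pi Z=\pi W\quad\Longrightarrow\quad Z\in C_t.\tag{7}$$

Write $W=\sum_i\alpha_iZ_i$, and suppose first that the $\alpha_i$ are simple functions. On each cell $A$ of a finite $\mathcal F_t$-partition, $W$ agrees with some $W_A\in D_0$. Then $Z'=1_AZ+1_{A^c}W_A$ lies in $\widetilde C_t$, and $\pi Z'=\pi W_A$. For $s<t$ we have $\mathcal G_s\subset\mathcal F_t$, so $\pi_sZ'=\pi_sW_A$. By (5), $Z'\in\widetilde C_0=C_0$. Therefore $1_AZ=1_AZ'\in C_t$, and summing over $A$ gives $Z\in C_t$.

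For general $\alpha_i$, choose simple $\mathcal F_t$-measurable $\alpha_i^n\ge\alpha_i$ converging uniformly to $\alpha_i$. Add $\sum_i(\alpha_i^n-\alpha_i)Z_i$ to both $Z$ and $W$, apply the simple case, and let $n\to\infty$. This proves (7).

Now let $Z\in\widetilde C_t$ be arbitrary. Conditioning (5) on $\mathcal F_t$ gives $\pi Z\in\overline{\pi D_t}$. Given $\varepsilon$, take $\delta$ and $R$ from Lemma 6 with $s=t$ and $\mathcal G=\mathcal F_t$. Choose $W\in D_t$ with $\|\pi(Z-W)\|_1\le\delta$, and take $B$ and $g$ for $y=\pi(Z-W)$. Then
$$\pi\big(1_B(Z+R)\big)=\pi\big(1_B(W+R+g)\big),\qquad 1_B(W+R+g)\in D_t.$$
By (7), $1_B(Z+R)\in C_t$. Letting $\varepsilon\to0$ gives $Z\in C_t$.

**(b) implies (c).** Let $\pi_th=0$, $Z\in C_t$ and $\alpha\in L^\infty(\mathcal G_t)$. Then $\pi_t(Z+\alpha h)=\pi_tZ$, so $Z+\alpha h\in K_t^\circ$ by (5). If it also lies in $C_{t+1}$, it lies in $C_t$ by (6).

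**(c) implies (b).** Let $Z\in K_t^\circ\cap C_{t+1}$. Given $\varepsilon$, take $\delta$ and $R$ from Lemma 6 with $s=t+1$ and $\mathcal G=\mathcal G_t$. Choose $W\in D_t$ and $W'\in D_{t+1}$ with
$$\|\pi_t(W-Z)\|_1\le\delta/2,\qquad \|\pi_t(W'-Z)\|_1\le\delta/2,\qquad\|W'-Z\|_1\le\varepsilon.$$
Take $B$ and $g$ for $y=\pi_t(W'-W)$. Then $h=1_B(W'-W-g)$ lies in $\Lambda_{t+1}$ and $\pi_th=0$, so $h$ is free. Moreover $W+R\in C_t$, and
$$Z':=W+R+h=1_B(W'+R-g)+1_{B^c}(W+R)\in D_{t+1}.$$
Hence $Z'\in C_t$.

Since $v^1=1$ and $B\in\mathcal G_t$, we have $E[1_{B^c}W]\le E[1_{B^c}Z]+\delta/2$. Therefore
$$\|Z'-Z\|_1\le\|W'-Z\|_1+2\|R\|_1+E[1_{B^c}(W+Z)]\le4\varepsilon+2E[1_{B^c}Z].$$
The right side tends to $0$ with $\varepsilon$. So $Z\in C_t$, which proves (6).

**(c) implies (d).** Let $X\in\mathcal E_t$. Since $\mathcal H_t$ is a module, $E[hX|\mathcal G_t]=0$ for all $h\in\mathcal H_t$. By (c) and Lemma 5, $V$ spans $\mathcal E_t$ at step $t$.

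For regularity we prove that
$$\mathcal H_t=\{h\in\Lambda_{t+1}:\pi_th\in\operatorname{sp}\pi_t\mathcal H_t\text{ a.s.}\}.$$
The right side is relatively closed and contains $\mathcal H_t$. Let $h$ belong to it. By Lemma 4 and truncation, there are events $B\in\mathcal G_t$ of probability arbitrarily close to $1$ for which
$$1_B\pi_th=\sum_j\gamma_j\pi_th_j,\qquad h_j\in\mathcal H_t,\quad\gamma_j\in L^\infty(\mathcal G_t).$$
By (c), $1_Bh-\sum_j\gamma_jh_j$ is free. Lemma 3 gives first $1_Bh\in\mathcal H_t$ and then $h\in\mathcal H_t$.

**(d) implies (c).** Let $h\in\Lambda_{t+1}$ with $\pi_th=0$. By (3), $h$ annihilates $\mathcal E_t=\mathcal H_t^\perp$. Since $\mathcal H_t$ is a linear space, the Hahn–Banach theorem gives $h\in\overline{\mathcal H_t}$. Regularity gives $h\in\mathcal H_t$. ∎

## 5. Proof of Theorem 2

When all $a_t$ are finite, define
$$n_{-1}=0,\qquad n_t=a_t+(n_{t-1}-b_t)^+=\max\{a_t,\ n_{t-1}+a_t-b_t\}.\tag{8}$$
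Each $n_t$ is $\mathcal G_t$-measurable, the sequence is nondecreasing, and $n_0=a_0$. Iterating (8) shows that $n_{T-1}$ is the maximum inside the norm in (4).

### 5.1 Lower bound

Let $U$ have $m$ entries. Suppose that $V=(U,w^1,\dots,w^k)$ represents $\mathcal Q$, and put $d=m+k$. By Theorem 1, $\mathcal Q$ is regular and $V$ spans $\mathcal E_t$ at step $t$. We show that the $a_t$ are bounded and that $n_{T-1}\le k$.

*Step 1: $V$ spans $S_t$ at step $t$.* This is clear for $t=0$. Let $t\ge1$, let $X\in S_{t-1}$, and let $\theta$ be any vector replicating $X$ at step $t-1$. By (2),
$$X=\theta\cdot V+(1+|\theta|)\ell,\qquad \ell\in\mathcal N_t.$$
Since $\mathcal N_t\subset\mathcal E_t$, some $\psi$ replicates $\ell$ at step $t$. Then
$$\theta'=\theta+(1+|\theta|)\psi\tag{9}$$
replicates $X$ at step $t$. This completes the induction.

*Step 2: a dimension count.* For $S\subset S_t$ containing $0$, let
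$$\Theta_t(S)=\operatorname{sp}\{\theta:\theta\text{ replicates some member of }S\text{ at step }t\}\subset\mathbb R^d.$$
Let $\Sigma_t=\operatorname{sp}\pi_t\Lambda_{t+1}$, which has dimension $r_t(V)$. Every $\mathcal G_t$-measurable vector in $\Sigma_t^\perp$ replicates $0$, so $\Sigma_t^\perp\subset\Theta_t(S)$. By (3), $r_t(S)$ is the rank of the Euclidean pairing between $\Sigma_t$ and $\Theta_t(S)$. Hence
$$\dim\Theta_t(S)=r_t(S)+d-r_t(V).$$
Put $z_t=k+r_t(U)-r_t(V)$, which is nonnegative. Then
$$\dim\Theta_t(S_t)=m+a_t+z_t,\qquad \dim\Theta_t(S_{t-1})=m+b_t+z_t,$$
the second identity holding for $t\ge1$. In particular $a_t+z_t\le k$, so $a_t$ is bounded.

*Step 3: comparison of consecutive steps.* Let $t\ge1$. The claim $\ell$ in Step 1 belongs to $S_{t-1}$, because $\mathcal N_t\subset\mathcal N_{t-1}\subset\mathcal E_{t-1}$. So both $\theta'$ and $\psi$ in (9) lie in $\Theta_t(S_{t-1})$, and hence so does $\theta$. Thus
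$$\Theta_{t-1}(S_{t-1})\subset\Theta_t(S_{t-1}).$$
By Step 2,
$$a_{t-1}+z_{t-1}\le b_t+z_t.$$
We have $n_0\le a_0+z_0$. If $n_{t-1}\le a_{t-1}+z_{t-1}$, the last display gives $(n_{t-1}-b_t)^+\le z_t$, so $n_t\le a_t+z_t$. By induction, $n_{T-1}\le k$.

### 5.2 Upper bound

Suppose that $\mathcal Q$ is regular and the $a_t$ are bounded. Put $k=\|n_{T-1}\|_\infty$. Let $M_t$ be the norm-closed $L^\infty(\mathcal G_t)$-module generated by $S_t$. These modules increase with $t$. Also $\mathcal N_t\subset M_t$ and $r_t(M_t)=r_t(U)+a_t$.

At step $t$ we perturb the $n_{t-1}$ added assets already in use by null claims, which does not affect the earlier steps. We then bring $n_t-n_{t-1}$ further assets into use.

Start from $w_{-1}^i=0$. We construct portfolios $V_t=(U,w_t^1,\dots,w_t^k)$ such that

1. $w_t^i\in M_t$, and $w_t^i=0$ on $\{i>n_t\}$;
2. $1_{\{i\le n_{t-1}\}}(w_t^i-w_{t-1}^i)\in\mathcal N_t$;
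3. $V_t$ spans $S_t$ at step $t$.

Given $V_{t-1}$, choose $w_t^1,\dots,w_t^k$ in turn. Write $F_i=U\cup\{w_t^1,\dots,w_t^i\}$. Apply Lemma 7 with $F=F_{i-1}$ and $x=w_{t-1}^i$ twice: with $M=\mathcal N_t$ to obtain $y'$, and with $M=M_t$ to obtain $y''$. Set
$$w_t^i=w_{t-1}^i+1_{\{i\le n_{t-1}\}}\,y'+1_{\{n_{t-1}<i\le n_t\}}\,y''.$$
The first event belongs to $\mathcal F_t$ and the second to $\mathcal G_t$. So properties 1 and 2 hold, and on each of the two events the corresponding conclusion of Lemma 7 applies to $w_t^i$.

To prove property 3, put $\sigma_i=r_t(F_i)-r_t(U)$. Then $\sigma_0=0$ and $\sigma_i\le a_t$. Argue pointwise on the event $\{n_{t-1}=j\}$. We claim that
$$\sigma_j\ge\min\{j,b_t\}.\tag{10}$$

Suppose $\sigma_j<j$. Then $t\ge1$, and $\sigma_i=\sigma_{i-1}$ for some $1\le i\le j$. By the choice of $y'$, adding $\mathcal N_t$ does not raise the rank of $F_{i-1}$. So it does not raise the rank of $F_j$ either. Therefore
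$$r_t(F_j)=r_t(F_j\cup\mathcal N_t)=r_t(V_{t-1}\cup\mathcal N_t)\ge r_t(S_{t-1}).$$
The second equality uses property 2 and the vanishing of $w_{t-1}^i$ for $i>j$. The inequality follows from (2), since $V_{t-1}$ spans $S_{t-1}$ at step $t-1$. Thus $\sigma_j\ge b_t$, which proves (10).

For $j<i\le n_t$, the choice of $y''$ gives $\sigma_i=\min\{\sigma_{i-1}+1,a_t\}$. By (10) and (8),
$$\sigma_{n_t}\ge\min\big\{a_t,\ \min\{j,b_t\}+n_t-j\big\}=a_t.$$
Hence $r_t(V_t)=r_t(M_t)$. Since $V_t\cup S_t\subset M_t$, Lemma 5 gives property 3.

Finally take $V=V_{T-1}$. For each $t$, properties 1 and 2 and the monotonicity of $(n_s)$ give
$$1_{\{i\le n_t\}}w_{T-1}^i-w_t^i=\sum_{t<s<T}1_{\{i\le n_t\}}(w_s^i-w_{s-1}^i)\in\mathcal N_{t+1}.$$
Let $\theta$ replicate $X\in\mathcal E_t$ at step $t$ using $V_t$. Multiply its coefficient on the $i$th added asset by $1_{\{i\le n_t\}}$. By the last display, the resulting vector replicates $X$ at step $t$ using $V$. By Theorem 1(d), $V$ represents $\mathcal Q$. ∎

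## 6. Evaluating the formula

In this section a finite space has $\mathcal F=2^\Omega$ and no states of probability zero. Every $\mathcal Q$ on a finite space is regular, because $\mathcal H_t$ is a linear subspace by Lemma 3.

Call $X\in\mathcal A_t$ *irreducible* if
$$Y\in\mathcal A_{t+1},\quad X-Y\in\mathcal A_t\quad\Longrightarrow\quad Y\in\mathcal N_{t+1}.$$
This is a one-step analogue of the maximal claims of arbitrage theory.

**Proposition 8.** *On a finite space, $\mathcal E_t$ is the $L^\infty(\mathcal G_t)$-module generated by the irreducible elements of $\mathcal A_t$.*

*Proof.* Let $I$ be the set of irreducible elements and $M$ the module it generates. Choose $Z^*$ in the relative interior of $C_0$. If $Y\in\mathcal A_s$ and $E[Z^*Y]=0$, then $E[ZY]=0$ for all $Z\in\mathcal Q$. Since $E[ZY|\mathcal F_s]\le0$, this forces $Y\in\mathcal N_s$. It follows that $Z^*$ lies in the relative interior of every $C_s$, and that $\mathcal N_{t+1}\subset I$.

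Given $X\in\mathcal A_t$, consider the nonempty closed set $\{Y\in\mathcal A_{t+1}:X-Y\in\mathcal A_t\}$. On this set $E[Z^*Y]\ge E[Z^*X]$, so it is compact modulo $\mathcal N_{t+1}$. If $Y$ minimises $E[Z^*Y]$ on it, then $X-Y$ is irreducible. Thus $\mathcal A_t=I+\mathcal A_{t+1}$.

Let $h\perp M$. Then $h\in\mathcal N_{t+1}^\perp=\Lambda_{t+1}$. If $Z\in C_t$ and $Z+\alpha h\in C_{t+1}$, then $Z+\alpha h$ pairs nonpositively with both $I$ and $\mathcal A_{t+1}$, so it lies in $C_t$. Hence $M^\perp\subset\mathcal H_t$, that is, $\mathcal E_t\subset M$.

Conversely, let $h\in\mathcal H_t$. Then $C_t=(C_t+\mathbb Rh)\cap C_{t+1}$, and $Z^*$ lies in the relative interior of both cones on the right. When relative interiors meet, the polar of an intersection of convex cones is the sum of the polars [R, Corollary 16.4.2]. So
$$\mathcal A_t=(\mathcal A_t\cap h^\perp)+\mathcal A_{t+1}.$$
For irreducible $X$, the second summand must lie in $\mathcal N_{t+1}\subset h^\perp$. Hence $X\perp h$, and $M\subset\mathcal E_t$. ∎

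**Example 9 (complete markets).** On any space let $\mathcal Q=\{1\}$ and $\eta=0$. Then $\Lambda_{t+1}=L^\infty(\mathcal F_{t+1})$ and $\mathcal H_t=L^\infty(\mathcal F_t)$. So $\mathcal Q$ is regular and $\mathcal E_t=\mathcal N_t$. For $U=(1)$ and every $t\ge0$, the set $S_t=\{1\}\cup\mathcal N_0$ generates the module $L^\infty$. The sum in (4) vanishes, and
$$N^0=\max_{t<T}\|r_t(L^\infty)\|_\infty.$$
On a tree this is the largest number of successors of a node, the classical count [K, DH].

**Example 10 (interval uncertainty).** Between times $t$ and $t+1$, toss $p_t+q_t$ independent fair $\pm1$ coins, denoted $\xi_t^i$ ($i\le p_t$) and $\zeta_t^j$ ($j\le q_t$). Use the natural filtration and fix $0<\kappa<1$. Let $\mathcal Q$ consist of the measures $Q$ with
$$E_Q[\xi_t^i|\mathcal F_t]=0,\qquad |E_Q[\zeta_t^j|\mathcal F_t]|\le\kappa\qquad\text{for all }t,i,j.$$
Then
$$N^0=1+\max_{0\le s<T}\Big(p_s+\sum_{s\le t<T}q_t\Big).\tag{11}$$

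*Proof.* The cone $C_t$ consists of the $Z\ge0$ with
$$E[Z\xi_s^i|\mathcal F_s]=0,\qquad E[Z(\pm\zeta_s^j-\kappa)|\mathcal F_s]\le0\qquad(s\ge t).$$
Indeed, these conditions hold on $C_t$. Conversely, if $Z$ satisfies them and $A$ is an atom of $\mathcal F_t$ with $E[Z|A]>0$, then $1_AZ/E[Z|A]+1_{A^c}\in\mathcal Q$, so $1_AZ\in D_t$.

All the inequalities are strict at $Z=1$. So $\Lambda_t$ is cut out by the equalities, and $\mathcal N_t=\sum_{s\ge t}\sum_iL^\infty(\mathcal F_s)\xi_s^i$.

Let $h$ be free at step $t$. Then $h\in\Lambda_t$ by Lemma 3. The density $Z=1\pm\kappa\zeta_t^j$ lies in $C_t$ and in the relative interior of $C_{t+1}$. Hence $Z+\varepsilon h\in C_t$ for small $\varepsilon$ of either sign. The constraint for $\pm\zeta_t^j-\kappa$ is an equality at $Z$, so
$$E[h(\pm\zeta_t^j-\kappa)|\mathcal F_t]=0.$$
Conversely, any $h\in\Lambda_t$ satisfying these equations is free, by the description of $C_t$. Therefore
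$$\mathcal E_t=\mathcal N_t+\sum_{j,\pm}L^\infty(\mathcal F_t)(\pm\zeta_t^j-\kappa).$$

Take $U=(1)$, and work on an atom of $\mathcal F_t$ modulo $\mathcal N_{t+1}$. The span of $S_t$ has basis $1,\xi_t^i,\zeta_t^j$. For $t\ge1$, the span of $S_{t-1}$ has basis $1,\xi_t^i$. Thus $a_t=p_t+q_t$, and $b_t=p_t$ for $t\ge1$. Now (4) gives (11). ∎

In particular, the binomial model needs $2$ assets when the transition probability is fixed, and exactly $T+1$ when it ranges over $[\frac{1-\kappa}2,\frac{1+\kappa}2]$. In both cases $a_t=1$ for every $t$, so the whole difference comes from the sum in (4).

**Example 11 (Expected Shortfall).** Let $\Omega$ be finite, with $\mathcal F_0$ trivial and $\mathcal F_1$ nontrivial. Fix $0<\lambda<1$, and let $\mathcal Q$ be the set of densities bounded by $1/\lambda$. Put $J=\{\omega:P(\omega)<\lambda\}$. Then
$$N^\eta=\max_{A\text{ an atom of }\mathcal F_\eta}\ \min\{|A|,\ 1+|A\cap J|\}.$$

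*Proof.* Put $X_\omega=1_{\{\omega\}}-P(\omega)/\lambda$. Then
$$C_0=\{Z\ge0:E[ZX_\omega]\le0\text{ for }\omega\in J\},$$
so $\mathcal A_0=\operatorname{cone}\{X_\omega:\omega\in J\}-L^\infty_+$. Hence $V=(1,(X_\omega)_{\omega\in J})$ represents $\mathcal Q$. Since $1$ is an interior point of $C_0$, every $\mathcal N_t$ is zero.

Fix $\omega\in J$. Take the density that equals $1/\lambda$ at $\omega$ and is constant elsewhere. Only the constraint for $X_\omega$ is active there, so $X_\omega$ spans an extreme ray of $\mathcal A_0$. Suppose $Y\in\mathcal A_1$ and $X_\omega-Y\in\mathcal A_0$. For a nontrivial $A\in\mathcal F_1$, the three terms of
$$X_\omega=(X_\omega-Y)+1_AY+1_{A^c}Y$$
lie in $\mathcal A_0$, so each is a multiple of $X_\omega$. As $X_\omega$ vanishes nowhere, $Y=0$. By Proposition 8, $X_\omega\in\mathcal E_0$.

Take $U=(1)$. We have shown $V\subset S_0$, and $V$ spans $S_t$ at step $t$ by Section 5.1. Thus $a_t=b_t$ for $t\ge1$, and
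$$1+a_t=r_t(V)=\min\{|A|,1+|A\cap J|\}$$
on each atom $A$ of $\mathcal G_t$. This is largest at $t=0$. Apply (4). ∎

On the uniform binary tree with $2^{-T}<\lambda<1$, this gives $N^0=2^T$ and $N^1=2^{T-1}$.

## 7. Limits of finite representation

### 7.1 Regularity cannot be omitted

Let $T=1$, $\eta=0$, and let $\mathcal F_0$ be trivial. Let $g$ be integrable, bounded below and unbounded above, with $Eg=0$. Let $\mathcal Q$ be the set of densities with $E[Zg]\le0$.

By Fatou's lemma, $C_0=\{Z\in L^1_+:E[Zg]\le0\}$. Every bounded $h$ with $E[hg]=0$ is therefore free. Such $h$ are dense in $L^1$, because $g$ is unbounded. So $\mathcal E_0=\{0\}$ and the right side of (4) is $0$.

However, $1_{\{g>0\}}$ is not free, as one sees by taking $Z=0$. So $\mathcal Q$ is not regular, and no finite portfolio represents it.

### 7.2 The equivalence fails for countable portfolios

Theorem 7.24 of [JB] asserts that time consistency and m-stability are also equivalent for countable families of numéraires. The following example shows that this is false in the strong case.

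Take $T=1$, trivial $\mathcal F_0$, and $\Omega=[0,1]$ with Lebesgue measure. Let $B$ be a dense open set of measure $1/2$, and put
$$\mathcal Q=\{Q\ll P:Q(B)\ge1/2\},\qquad U=\{1\}\cup\{1+x^n:n\ge1\}.$$
Strong $U$-m-stability requires certain $Y\in L^1_+$ to lie in $C_0$ when some $Z\in C_0$ has $E[Yu]=E[Zu]$ for all $u\in U$. These equations force $Y=Z$, so stability holds.

Since $B$ is dense and open, $\rho(f)=\max f$ for every continuous $f$. Let $X=1_{B^c}$, so that $\rho(X)=1/2$. Strong $U$-time-consistency would provide claims $X_n\to X$ weak\* and polynomials $f_n\ge X_n$ with $\liminf\rho(f_n)=1/2$. But $X_n\le\rho(f_n)$, which would give $X\le1/2$, a contradiction.

Every acceptable polynomial is nonpositive, so $U$ does not represent $\mathcal Q$ either, although its span is weak\* dense. The two assets $(1,1+1_B)$ do represent $\mathcal Q$.

The existence of a countable representing family for separable $L^1$ [JB, Theorem 7.27] remains true if the family is chosen to suit $\mathcal Q$. Take cash and the claims $2+X$, where $X$ runs over countable $L^1$-dense subsets of the sets $\{X\in\mathcal A_t:|X|\le1\}$. Every member of $\mathcal A_t$ is then a bounded a.s. limit of static positions lying in $\mathcal A_t$. So on a separable space the minimal size is $N^\eta$ when this is finite, and $\aleph_0$ otherwise.

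### 7.3 Law-invariant risk measures

For cash alone, results of the following type are due to Delbaen [D] and to Kupper and Schachermayer [KS]. Finitely many additional numéraires do not change the conclusion.

**Proposition 12.** *Suppose that $\mathcal F_0$ is trivial, $\mathcal F_1$ is atomless, and some uniform random variable is independent of $\mathcal F_1$. Let $\rho$ be law invariant. Then $N^1=1$ if $\rho$ is the expectation or the essential supremum. In every other case $N^1=N^0=\infty$.*

*Proof.* For the expectation, cash gives a weak representation through martingale differences. For the essential supremum, $\mathcal A_0=-L^\infty_+$. Strong representation implies weak representation. So suppose that a portfolio $V$ with $d$ entries weakly represents $\mathcal Q$ and that $\rho\ne E$. We show that $\rho$ is the essential supremum.

Replace $\mathcal Q$ by its closed convex hull, which changes no $\mathcal A_t$. Write $q_X$ for the quantile function of $X$. By [FS, Section 4.5], a density $Z$ belongs to $\mathcal Q$ if and only if
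$$\int_0^1q_X(u)q_Z(u)\,du\le\rho(X)\quad\text{for all }X\in L^\infty.\tag{12}$$
In particular, $\mathcal Q$ contains every density that lies below one of its members in convex order.

Choose a nonconstant $Z_0\in\mathcal Q$ and put $\varepsilon=\frac13E(Z_0-1)^+\in(0,\frac13]$. If $|h|\le1$ and $Eh=0$, then $1+\varepsilon h$ lies below $Z_0$ in convex order. Indeed, for $|c-1|\le\varepsilon$,
$$E(1+\varepsilon h-c)^+\le2\varepsilon\le E(Z_0-c)^+,$$
and for other $c$ the left side equals $(1-c)^+\le E(Z_0-c)^+$. Hence $1+\varepsilon h\in\mathcal Q$.

Take a partition $B_0,\dots,B_d$ into equally likely events independent of $\mathcal F_1$. The $d+1$ vectors $E[1_{B_j}V|\mathcal F_1]\in\mathbb R^d$ are linearly dependent. So there are $\mathcal F_1$-measurable $c_j$ with $\max_j|c_j|=1$ such that $h=\sum_jc_j1_{B_j}$ satisfies $E[hV|\mathcal F_1]=0$. Then
$$|h|\le1,\qquad E[h|\mathcal F_1]=0,\qquad E[h^2|\mathcal F_1]\ge\frac1{d+1}.$$

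Let $Z\in\mathcal Q$ be $\mathcal F_1$-measurable. The density $Z'=Z(1+\varepsilon h)$ lies in $C_1$, and $E[Z'V|\mathcal F_1]=E[ZV|\mathcal F_1]$. By (5) and (6), $Z'\in\mathcal Q$. Since $\sqrt{1+x}\le1+x/2-x^2/16$ for $|x|\le1$,
$$E\sqrt{Z'}\le\Big(1-\frac{\varepsilon^2}{16(d+1)}\Big)E\sqrt Z.$$

Every member of $\mathcal Q$ has an $\mathcal F_1$-measurable copy in law, which also lies in $\mathcal Q$. Hence $\inf_{Z\in\mathcal Q}E\sqrt Z=0$, and there are $Z_n\in\mathcal Q$ tending to $0$ in probability. The probability measures $q_{Z_n}(u)\,du$ then concentrate at $u=1$. By (12), $\rho(X)\ge\operatorname{ess\,sup}X$ for every $X$, and the reverse inequality always holds. ∎
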